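\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathcal P}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\es{\emptyset}
\def\sm{\setminus}
\def\crit{{\mathcal Cr}}
\def\bd{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cyl{{\rm C}}
\def\ol{\overline}

\title[Equilibrium states for multimodal maps]{Equilibrium states for multimodal maps:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37D25, 37E05}
\keywords{Equilibrium states, geometric potential, interval maps, inducing schemes}

\begin{document}

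\begin{abstract}
Iommi and Todd proved that a transitive multimodal map with negative Schwarzian derivative and no critical relations has exactly one equilibrium state for $-t\log|Df|$ at every $t$ below the freezing parameter, and that this measure has positive entropy. We give a short proof from textbook ergodic theory. It uses neither the Hofbauer extension nor the thermodynamic formalism of countable Markov shifts, and it constructs no Gibbs or conformal measure. The main tool is the fact that inverse branches with disjoint images have total weight at most one.
\end{abstract}

\maketitle

\section{Introduction}

For a uniformly expanding interval map, the thermodynamic formalism reduces to that of a subshift of finite type. Critical points obstruct this reduction in two ways. There is in general no finite Markov partition, and the geometric potential $-t\log|Df|$ is unbounded. Nevertheless, Iommi and Todd \cite{IT} showed that equilibrium states exist and are unique on the whole natural range of $t$. The purpose of this paper is to give an elementary proof of their theorem.

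Let $I=[0,1]$. We write $\F$ for the class of $C^1$ maps $f:I\to I$ with H\"older continuous derivative such that:
\begin{enumerate}
\item[a)] the critical set $\crit=\{x:Df(x)=0\}$ is finite;
\item[b)] $|Df|^{-1/2}$ is convex on each component of $I\sm\crit$ (negative Schwarzian);
\item[c)] $f$ is topologically transitive;
\item[d)] every critical point has an infinite forward orbit.
\end{enumerate}

\begin{rem}
This class contains the one in \cite{IT}. There the critical points must also be non-flat, and d) is replaced by the stronger requirement that the sets $f^n(\crit)$ be pairwise disjoint.
\end{rem}

Let $\M_f$ be the set of $f$-invariant Borel probability measures. Each $\mu\in\M_f$ has an entropy $h(\mu)$ and a Lyapunov exponent $\lambda(\mu):=\int\log|Df|\,d\mu\in[-\infty,\infty)$. We denote the infimum and the supremum of $\lambda$ on $\M_f$ by $\lambda_m$ and $\lambda_M$.

\begin{defi}
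The \emph{pressure} of $-t\log|Df|$ is
$$p(t):=\sup\{h(\mu)-t\lambda(\mu):\mu\in\M_f\},$$
and a measure attaining the supremum is an \emph{equilibrium state}. The \emph{freezing parameter} is $t^+:=\sup\{t:p(t)>-\lambda_mt\}$.
\end{defi}

\begin{maintheorem}\label{thm:main}
Let $f\in\F$ and $t\in(-\infty,t^+)$. Then $-t\log|Df|$ has exactly one equilibrium state, and its entropy is positive.
\end{maintheorem}

Before \cite{IT}, this was known under growth conditions along the critical orbits and for smaller ranges of $t$, see \cite{BK,PS,BT}. The proof in \cite{IT} takes inducing schemes from the Hofbauer extension \cite{Hof,Kel,BT}, applies the theory of Gibbs measures on countable Markov shifts, and proves that the inducing time is integrable by perturbing the induced potential. Two further proofs are known to us. Przytycki and Rivera-Letelier \cite{PRL} work with $C^3$ maps and induce on nice domains around the critical points. Dobbs and Todd \cite{DT}, who allow much more general maps, derive existence from an almost upper semicontinuity property of the free energy, and again rely on Hofbauer extensions and countable Markov shifts. Both memoirs obtain considerably more than Theorem~\ref{thm:main}.

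We give an inverse branch $g$ of $f^n$ the weight $e^{-np(t)}\min|Dg|^t$. Testing the definition of $p(t)$ on Bernoulli measures shows that branches which map an interval to disjoint subintervals have total weight at most one (Lemma~\ref{lem:one}). The proof then has four steps.
\begin{list}{$\bullet$}{\leftmargin=5mm}
\item One conditional entropy estimate lifts measures of definite entropy to inducing schemes, with bounded mean inducing time. This replaces the Hofbauer extension.
\item Fatou's lemma shows that a limit of lifts of almost maximising measures gives an equilibrium state. This replaces the Gibbs measure and the perturbation argument.
\item From two ergodic equilibrium states we build disjoint branches of arbitrarily large total weight. This gives uniqueness, with no need to lift the two measures to a common scheme.
\item The branches which follow a given itinerary and then leave it are disjoint. This gives $p(t)>-\lambda_Mt$ for all $t<0$.
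\end{list}

Several of the ideas come from earlier work. Taking a limit of lifts with bounded mean inducing time is the strategy of \cite{IT,DT}, and Lemma~\ref{lem:one} is a form of the observation in \cite{IT} that the induced pressure is non-positive. Unstable intervals in the natural extension are due to Ledrappier \cite{Led}, and Dobbs \cite{Dob} combined them with nice intervals to build induced maps. Our pairs of intervals are a simple version of the nice couples of \cite{PRL}. Estimate \eqref{eq:heavy} is Bowen's \cite{Bow}. Concatenating words typical for two different measures is a device used under specification hypotheses in \cite{CP,Pav}. The last step is modelled on the use of free iterated function systems in \cite{IRL,LRL}. Our contribution is the direct entropy estimate, together with the observation that these ideas suffice for the whole theorem.

Section~\ref{sec:prelim} lists the standard facts that we quote. Inducing schemes are built in Section~\ref{sec:schemes} and their weights are studied in Section~\ref{sec:weights}. Sections~\ref{sec:exist} and \ref{sec:unique} treat existence and uniqueness, Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} comments on the hypotheses.

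\section{Preliminaries: cylinders and inverse branches}\label{sec:prelim}

Fix $f\in\F$. We freely use the ergodic theorem, Kac's formula, natural extensions, the ergodic decomposition and the basic properties of entropy. Beyond these we quote only the following.
\begin{enumerate}
\item[(F1)] A transitive, continuous, piecewise monotone map of $I$ has dense periodic points and positive topological entropy, and $\bigcup_{n\ge1}f^n(U)=I$ for each non-empty open set $U$ \cite[Chapters 2 and 4]{Rue}.
\item[(F2)] Ruelle's inequality: $h(\mu)\le\max\{\lambda(\mu),0\}$ for ergodic $\mu\in\M_f$ \cite{Ru}.
\item[(F3)] Abramov's formula: the normalised tower of integrable height $\tau$ over a probability preserving system of entropy $h$ has entropy $h/\int\tau$. Also, a factor map with countable fibres between standard probability preserving systems preserves entropy. See \cite[Chapter 4]{Dow}, and \cite{Zw} for their use in inducing.
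\end{enumerate}

Let $\P_1$ be the set of components of $(0,1)\sm\crit$ and let $d:=\#\P_1$. By (F1), $f$ is not monotone, so $d\ge2$. The family $\P_n:=\bigvee_{j=0}^{n-1}f^{-j}\P_1$ consists of at most $d^n$ open intervals, and $f^n$ is a diffeomorphism on each of them. We write $\cyl_n[x]$ for the one containing $x$.

\begin{lema}\label{lem:top}
The largest length of an element of $\P_n$ tends to zero. No point of $\crit\cup\bd I$ has a finite orbit.
\end{lema}

\begin{proof}
By (F1) the iterated preimages of $\crit$ are dense, which gives the first claim. Again by (F1), each endpoint of $I$ equals $f^n(z)$ for some $z\in(0,1)$ and $n\ge1$. Then $z$ is an extremum of $f^n$, so $Df^n(z)=0$ and the endpoint lies on a critical orbit. Now apply d).
\end{proof}

Atoms of invariant measures are periodic, so $\crit\cup\bd I$ is null for every $\mu\in\M_f$. Hence $\P_1$ is a generator and $h(\mu)\le\log d$.

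A \emph{branch} on an open interval $Y$ is a map $g=(f^n|_{\cyl})^{-1}|_Y$, where $n\ge1$, $\cyl\in\P_n$ and $f^n(\cyl)\supset Y$. Its \emph{order} is $\tau(g):=n$. Two branches on $Y$ of the same order are equal if their images meet. We write composition as juxtaposition. A composition of branches is a branch, and so is $f^jg$ for $0\le j<\tau(g)$. By Lemma~\ref{lem:top}, the image of a branch of large order is uniformly short.

\begin{lema}[Koebe]\label{lem:koebe}
If $X$ is an interval with $\ol X\subset Y$, there is $K_0\ge 1$ such that $|Dg(x)|\le K_0|Dg(y)|$ for every branch $g$ on $Y$ and all $x,y\in\ol X$.
\end{lema}

\begin{proof}
The function $u=|Dg|^{-1/2}$ is concave. For smooth $f$ this follows from the chain rule for the Schwarzian derivative. In general, mollifying $|Df|^{-1/2}$ on compact subintervals of the elements of $\P_1$ approximates $f$ there in $C^1$ by smooth maps satisfying b), and concavity passes to the limit. A positive concave function on $Y$ satisfies $u(x)\ge u(y)\operatorname{dist}(x,\bd Y)/|Y|$.
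\end{proof}

\section{Inducing schemes}\label{sec:schemes}

We describe an induced map by its inverse branches.

\begin{defi}
An \emph{inducing scheme} $(X,Y,A)$ consists of open intervals with $\ol X\subset Y$ and a non-empty set $A$ of branches on $Y$ such that $g(Y)\subset Y$ and $g(X)\subset X$ for all $g\in A$, and the intervals $g(X)$, $g\in A$, are pairwise disjoint.
\end{defi}

We identify a word in $A^k$ with the composition of its letters. Then $(X,Y,A^k)$ is also an inducing scheme. Let $\sigma$ be the shift on $\Sigma:=A^\N$, let $[g]\subset\Sigma$ be the cylinder of a word $g$, and put $\tau(\omega):=\tau(\omega_1)$. Define $\pi(\omega)$ as the single point of $\bigcap_k\omega_1\cdots\omega_k(\ol X)$. The map $\pi$ is continuous and $\pi\omega=\omega_1(\pi\sigma\omega)$. It is at most two-to-one, since a point lies in at most two of the intervals $g(\ol X)$, $g\in A^k$.

Let $\nu$ be a $\sigma$-invariant probability measure with $\bar\tau(\nu):=\int\tau\,d\nu<\infty$. Its \emph{projection} is
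\begin{equation}\label{eq:proj}
\mu=\frac1{\bar\tau(\nu)}\int\sum_{j=0}^{\tau(\omega)-1}\delta_{f^j(\pi\omega)}\,d\nu(\omega)\in\M_f,
\end{equation}
and we call $\nu$ a \emph{lift} of $\mu$. The map $(\omega,j)\mapsto f^j(\pi\omega)$ makes $(f,\mu)$ a factor of the tower of height $\tau$ over $\nu$. Its fibres are countable because $f$ is finite-to-one. So (F3) gives
\begin{equation}\label{eq:abramov}
h(\nu)=\bar\tau(\nu)h(\mu).
\end{equation}

\begin{lema}\label{lem:connect}
For every inducing scheme $(X,Y,A)$ and every open interval $U\subset I$ there is a branch $u$ on $Y$ with $u(Y)\subset U$.
\end{lema}

\begin{proof}
Take $g\in A$. It fixes a point $q\in\ol X$, which is periodic for $f$. By (F1), $f^n(z)=q$ for some $z\in U$ and $n\ge1$. The orbit of $z$ is finite, so it avoids $\crit\cup\bd I$. Thus $f^n(\cyl_n[z]\cap U)$ is a neighbourhood of $q$, and it contains $g^k(Y)$ for large $k$. Put $u=(f^n|_{\cyl_n[z]})^{-1}g^k$.
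\end{proof}

The rest of this section proves the next proposition. Statements of this kind are obtained in \cite{BT} through the Hofbauer extension.

\begin{prop}\label{prop:lift}
\textup{(a)} For each $\eps>0$ there are $\theta<\infty$ and finitely many inducing schemes such that every ergodic $\mu\in\M_f$ with $h(\mu)\ge\eps$ has a lift $\nu$ to one of them with $\bar\tau(\nu)\le\theta$.

\textup{(b)} Every ergodic $\mu\in\M_f$ with $\lambda(\mu)>0$ has a lift to some inducing scheme.
\end{prop}

Let $\hat I$ be the set of two-sided orbits $\hat x=(x_n)_{n\in\Z}$ of $f$ that avoid $\crit\cup\bd I$, and let $\hat f$ be the left shift on $\hat I$. The natural extension $\hat\mu$ of an ergodic $\mu\in\M_f$ is an ergodic measure on $\hat I$. Define
$$W(\hat x):=\bigcap_{n\ge1}f^n(\cyl_n[x_{-n}]).$$
This is a possibly degenerate interval containing $x_0$. It depends only on the past itinerary $(\cyl_1[x_{-n}])_{n\ge1}$. An open interval $Y\ni x_0$ lies in $W(\hat x)$ if and only if, for each $n\ge1$, some branch of order $n$ on $Y$ sends $x_0$ to $x_{-n}$.

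For a finite set $E\subset I$, let $G_E$ be the set of $\hat x$ such that $x_0\notin E$ and $W(\hat x)$ contains at least two points of $E$ on each side of $x_0$.

\begin{lema}\label{lem:kac}
Let $E$ be a finite union of periodic orbits. There are finitely many inducing schemes such that every ergodic $\mu$ with $\hat\mu(G_E)>0$ has a lift $\nu$ to one of them with $\bar\tau(\nu)\le\#E/\hat\mu(G_E)$.
\end{lema}

\begin{proof}
Take consecutive points $e_1<e_2<e_3<e_4$ of $E$, and put $X=(e_2,e_3)$ and $Y=(e_1,e_4)$. Let $S$ be the set of branches $g$ on $Y$ with $g(X)\cap X\ne\es$. Since $f(E)\subset E$, we can have $g(y)\in E$ only for $y\in\bd X$. For $g\in S$ this gives $g(X)\subset X$. It follows that $g(Y)\cap E\subset\ol X$, so $g(Y)$ omits $e_1$ and $e_4$, and $g(Y)\subset Y$.

Let $A$ consist of those elements of $S$ that are not compositions of two elements of $S$. Suppose that $g,g'\in A$ and $g(x)=g'(x')$ with $x,x'\in X$. If $\tau(g)<\tau(g')$, then the branch $u=f^{\tau(g)}g'$ sends $x'$ to $x$, so $u\in S$ and $g'=gu$. This is excluded. By symmetry the orders agree, and so $g=g'$. Thus $(X,Y,A)$ is an inducing scheme whenever $A\ne\es$.

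The sets $G=\{\hat x:x_0\in X,\ Y\subset W(\hat x)\}$, one for each choice of $e_1,\dots,e_4$, cover $G_E$. Given $\mu$, choose one with $\hat\mu(G)\ge\hat\mu(G_E)/\#E$. Let $\hat x\in G$ have first return time $n$ to $G$. Then a branch $g\in S$ of order $n$ sends $x_n$ to $x_0$.

We claim that $g\in A$. Otherwise $g=g_1g_2$ with $g_1,g_2\in S$. Put $j=\tau(g_1)<n$. Then $x_j=g_2(x_n)\in X$, $g_1(x_j)=x_0$ and $g_1(Y)\subset Y\subset W(\hat x)$. Hence $Y\subset W(\hat f^j\hat x)$, so $\hat f^j\hat x\in G$, contrary to the choice of $n$.

Successive returns therefore assign to almost every $\hat x\in G$ a sequence $\omega\in\Sigma$ with $\pi\omega=x_0$. This assignment carries the first return map to $\sigma$ and the return time to $\tau$. Let $\nu$ be the image of $\hat\mu|_G/\hat\mu(G)$. Kac's formula gives $\bar\tau(\nu)=1/\hat\mu(G)$ and \eqref{eq:proj}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
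(a) Choose $N$ with $\log7\le N\eps/2$, and a finite union $E$ of periodic orbits that meets every element of $\P_N$. Let $\mu$ be ergodic with $h(\mu)\ge\eps$. Then $\mu(E)=0$.

List from left to right the elements of $\P_N$ that meet $W(\hat x)$. If $\cyl_N[x_0]$ is among the first three or the last three, let $L(\hat x)\in\{1,\dots,6\}$ record which one it is, taking the smallest label if several apply. Otherwise put $L(\hat x)=0$. When $L=0$, the interval $W(\hat x)$ contains two whole elements of $\P_N$ on each side of $x_0$, so $\hat\mu(L=0)\le\hat\mu(G_E)$. When $L\ne0$, the past itinerary and $L$ together determine $\cyl_N[x_0]$. Conditioning on the past itinerary, we obtain
$$Nh(\mu)=H_{\hat\mu}(\cyl_N[x_0]\mid\text{past})\le H_{\hat\mu}(L)+H_{\hat\mu}(\cyl_N[x_0]\mid\text{past},L)\le\log7+\hat\mu(G_E)N\log d.$$
Thus $\hat\mu(G_E)\ge\eps/(2\log d)$, and Lemma~\ref{lem:kac} applies.

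(b) We use the unstable manifold argument of \cite{Led,Dob}. Extend $f$ affinely to a $C^1$ map of $\R$, so that $|Df(x)-Df(y)|\le c|x-y|^\alpha$ for some $c,\alpha>0$. Write $\lambda=\lambda(\mu)$. For almost every $\hat x$ the ergodic theorem gives $J_n:=|Df^n(x_{-n})|=e^{n\lambda+o(n)}$, and hence $|Df(x_{-n})|=J_n/J_{n-1}=e^{o(n)}$. Let $U_n$ be the open interval with centre $x_{-n}$ and radius $\rho_n:=re^{n\lambda/2}/J_n$. These radii decay exponentially. So for small $r=r(\hat x)>0$ and all $n\ge1$,
$$c\rho_n^\alpha\le(1-e^{-\lambda/2})|Df(x_{-n})|.$$
Then $|Df|\ge e^{-\lambda/2}|Df(x_{-n})|=\rho_{n-1}/\rho_n$ on $U_n$, and so $f(U_n)\supset U_{n-1}$. Hence $V_0:=U_0$ pulls back diffeomorphically to intervals $V_n\subset U_n$ with $x_{-n}\in V_n$ and $f(V_n)=V_{n-1}$.

Almost surely $x_{-n}$ returns infinitely often to a compact subset of $(0,1)$. Then $V_n\subset I$ for infinitely many $n$, and therefore for all $n$, because $f(I)\subset I$. Thus $U_0\subset W(\hat x)$.

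It follows that for some $r_0>0$ we have $(x_0-r_0,x_0+r_0)\subset W(\hat x)$ on a set of positive measure. At most one periodic orbit has positive $\mu$-measure. So there is a finite union $E$ of periodic orbits with $\mu(E)=0$ that meets every open subinterval of $I$ of length $r_0/2$. Then $\hat\mu(G_E)>0$, and Lemma~\ref{lem:kac} applies.
\end{proof}

\section{Inducing schemes have weight at most one}\label{sec:weights}

From here to the end of Section~\ref{sec:unique}, $t$ is any real number for which $p(t)$ is finite. Put
$$\Delta(\mu):=p(t)-h(\mu)+t\lambda(\mu)\ge0,$$
so that the equilibrium states are the zeros of $\Delta$.

Let $(X,Y,A)$ be an inducing scheme. The \emph{weight} of a branch $g$ on $Y$ and the \emph{induced potential} on $\Sigma$ are
$$w(g):=e^{-p(t)\tau(g)}\min_{\ol X}|Dg|^t>0,\qquad\Psi(\omega):=t\log|D\omega_1(\pi\sigma\omega)|-p(t)\tau(\omega).$$
For a set $B$ of branches, put $w(B):=\sum_{g\in B}w(g)$. The chain rule gives $w(gg')\ge w(g)w(g')$ for words $g,g'$. Write $S_k\Psi=\sum_{j<k}\Psi\circ\sigma^j$ and $K:=K_0^{|t|}$. By Lemma~\ref{lem:koebe},
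\begin{equation}\label{eq:dist}
w(g)\le e^{S_k\Psi}\le Kw(g)\quad\text{on }[g],\text{ for all }g\in A^k.
\end{equation}
For $g\in A$ we have $\|Df\|_\infty^{-\tau(g)}\le|Dg|\le K_0$ on $\ol X$, the upper bound because $g(X)\subset X$. So $|\Psi|$ is at most a constant multiple of $\tau$. If $\nu$ is a lift of $\mu$, then $\Psi$ is $\nu$-integrable, and \eqref{eq:proj} and \eqref{eq:abramov} give
\begin{equation}\label{eq:free}
\int\Psi\,d\nu=-\bar\tau(\nu)\big(p(t)+t\lambda(\mu)\big),\qquad h(\nu)+\int\Psi\,d\nu=-\bar\tau(\nu)\Delta(\mu).
\end{equation}

\begin{lema}\label{lem:one}
Every inducing scheme $(X,Y,A)$ satisfies $w(A)\le1$.
\end{lema}

\begin{proof}
We may assume that $A$ is finite. Let $\nu$ be the Bernoulli measure with $\nu[g]=w(g)/w(A)$ for $g\in A$. By \eqref{eq:free} and \eqref{eq:dist},
\[0\ge h(\nu)+\int\Psi\,d\nu\ge\sum_{g\in A}\nu[g]\log\frac{w(g)}{\nu[g]}=\log w(A).\qedhere\]
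\end{proof}

We compare a lift $\nu$ with the weights through the relative entropy
$$R_k(\nu):=\sum_{g\in A^k}\nu[g]\log\frac{\nu[g]}{w(g)}.$$
The term indexed by $g$ is at least $-w(g)$, and $w(A^k)\le1$ by Lemma~\ref{lem:one}. So the sum is well defined and at least $-1$.

\begin{lema}\label{lem:rel}
If $\nu$ is a lift of $\mu$, then $R_k(\nu)\le\log K+k\bar\tau(\nu)\Delta(\mu)$ for all $k$, and $R_k(\nu)/k\to\bar\tau(\nu)\Delta(\mu)$.
\end{lema}

\begin{proof}
Let $H_k:=-\sum_{g\in A^k}\nu[g]\log\nu[g]$. By \eqref{eq:dist},
$$R_k(\nu)=-H_k-k\int\Psi\,d\nu+\eta_k,\qquad\text{where }0\le\eta_k\le\log K.$$
In particular $H_1$ is finite, so $h(\nu)=\inf_kH_k/k=\lim_kH_k/k$. Both claims now follow from \eqref{eq:free}.
\end{proof}

\section{Existence of equilibrium states}\label{sec:exist}

\begin{prop}\label{prop:exist}
If there are ergodic measures $\mu_n$ with $\Delta(\mu_n)\to0$ and $\inf_nh(\mu_n)>0$, then an equilibrium state exists.
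\end{prop}

\begin{proof}
By Proposition~\ref{prop:lift}(a), after passing to a subsequence the $\mu_n$ have lifts $\nu_n$ to a single scheme, with $\bar\tau(\nu_n)\le\theta$. There are finitely many branches of each order, so the distributions of $\omega_1$ under the $\nu_n$ form a tight family. By invariance the same holds for every coordinate. Hence a subsequence of $(\nu_n)$ converges on all cylinders to a $\sigma$-invariant probability measure $\nu$.

Fatou's lemma gives $\bar\tau(\nu)\le\theta$, so $\nu$ has a projection $\mu$. Fatou's lemma also applies to $R_k$, whose terms have the summable lower bound $-w(g)$. By the first part of Lemma~\ref{lem:rel}, for every $k$,
$$R_k(\nu)\le\liminf_nR_k(\nu_n)\le\log K+k\theta\lim_n\Delta(\mu_n)=\log K.$$
The second part of that lemma now yields $\Delta(\mu)=0$.
\end{proof}

\section{Uniqueness of equilibrium states}\label{sec:unique}

\begin{prop}\label{prop:unique}
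There is at most one ergodic equilibrium state of positive entropy.
\end{prop}

We first show that the generic points of such a measure carry a definite weight at every scale. Here $x$ is \emph{$\mu$-generic} if $\frac1n\sum_{j<n}\delta_{f^j(x)}$ converges weakly to $\mu$.

\begin{lema}\label{lem:heavy}
Let $\mu$ be an ergodic equilibrium state with a lift $\nu$ to $(X,Y,A)$. There are a compact set $T\subset\ol X$ of $\mu$-generic points and finite sets $B_k\subset A^k$, $k\ge1$, such that $g(\ol X)$ meets $T$ for each $g\in B_k$, and
\begin{equation}\label{eq:heavy}
w(B_k)\ge(2K)^{-2}.
\end{equation}
\end{lema}

\begin{proof}
By \eqref{eq:proj}, $\pi_*\nu\le\bar\tau(\nu)\mu$. So there is a compact set $\Lambda\subset\Sigma$ with $\nu(\Lambda)\ge1/2$ such that $T:=\pi(\Lambda)$ consists of $\mu$-generic points. Let $B_k$ be the finite set of $g\in A^k$ for which $[g]$ meets $\Lambda$, and let $s:=\sum_{g\in B_k}\nu[g]\ge1/2$. Apply Jensen's inequality to the terms of $R_k(\nu)$ in $B_k$ and in $A^k\sm B_k$ separately. Both sets have weight at most one, so Lemma~\ref{lem:rel} gives
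\[\log K\ge R_k(\nu)\ge s\log\frac s{w(B_k)}+(1-s)\log(1-s)\ge\frac12\log\frac1{w(B_k)}-\log2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Suppose that $\mu\ne\mu'$ are two such measures. By Proposition~\ref{prop:lift}(a) they lift to schemes $(X,Y,A)$ and $(X',Y',A')$. Lemma~\ref{lem:heavy} provides $T,B_k$ and $T',B_k'$, where primes refer to the second scheme. Lemma~\ref{lem:connect} provides branches $u:Y\to X'$ and $v:Y'\to X$. Put
$$\kappa:=(2K)^{-2}(2K')^{-2}w'(v)w(u)>0.$$

\emph{Claim. For every open neighbourhood $U$ of $T$ there is a finite inducing scheme $(X,Y,\Gamma)$ with $w(\Gamma)\ge\kappa$ and $\gamma(\ol X)\subset U\sm T$ for all $\gamma\in\Gamma$.}

Since $T$ is compact and branches of large order have short images, we can fix $k$ such that $g(\ol X)\subset U$ for all $g\in B_k$. The set $Q:=\bigcup_{g\in B_k}gv(T')$ is then a compact subset of $U$. Each of its points has an iterate in $T'$ and is therefore $\mu'$-generic. So $Q$ lies in the open set $U\sm T$. Consider
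$$\Gamma:=\{gvg'u:g\in B_k,\ g'\in B_l'\}.$$
These branches map $Y$ into $X$, and distinct pairs $(g,g')$ give disjoint images. The image of $gvg'u$ lies in the interval $gvg'(\ol{X'})$, which meets $Q$ and is uniformly short for large $l$. So all the images lie in $U\sm T$ once $l$ is large. Finally, the chain rule gives $w(gvg'u)\ge w(g)w'(v)w'(g')w(u)$, and hence $w(\Gamma)\ge\kappa$. This proves the claim.

Apply the claim with $U=I$ and remove the finitely many closed intervals $\gamma(\ol X)$ from $U$. What remains is an open neighbourhood of $T$, so we can repeat the process. After $n$ rounds, the union of the families obtained is an inducing scheme of weight at least $n\kappa$. For $n>1/\kappa$ this contradicts Lemma~\ref{lem:one}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to show that measures with small $\Delta$ have definite entropy. For negative $t$ this depends on the next proposition, which in the notation of \cite{IT} says that $t^-=-\infty$. Since $\log|Df|$ is bounded above, $\lambda(\mu)$, like $h(\mu)$, is the average of its values on the ergodic components of $\mu$.

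\begin{prop}\label{prop:negative}
If $t<0$, then $-\lambda_Mt<p(t)<\infty$.
\end{prop}

\begin{proof}
By (F1) and the variational principle, some ergodic measure has positive entropy. So $0<\lambda_M<\infty$ by (F2), and $p(t)$ is finite. The function $\lambda$ is upper semicontinuous on the compact set $\M_f$, so $\lambda(\mu)=\lambda_M$ for some $\mu$, which we may take to be ergodic. By Proposition~\ref{prop:lift}(b), $\mu$ has a lift $\nu$ to a scheme $(X,Y,A)$.

We may assume that $A$ contains two distinct branches $b,b'$. Indeed, if $A=\{b\}$, then $b(X)\ne X$ because $|b^k(X)|\to0$, and Lemma~\ref{lem:connect} lets us add a branch with image in $X\sm b(X)$.

Given $\omega\in\Sigma$, choose $b_k\in\{b,b'\}$ different from $\omega_{k+1}$. The branches $\omega_1\cdots\omega_kb_k$, $k\ge1$, map $X$ to pairwise disjoint intervals, so they form an inducing scheme. By \eqref{eq:dist} and Lemma~\ref{lem:one}, with $\beta:=\min\{w(b),w(b')\}$,
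$$\sum_{k\ge1}e^{S_k\Psi(\omega)}\le\frac K\beta\sum_{k\ge1}w(\omega_1\cdots\omega_kb_k)\le\frac K\beta.$$
Integrating and using Jensen's inequality, we get $\sum_ke^{k\int\Psi\,d\nu}<\infty$. Hence $\int\Psi\,d\nu<0$, which by \eqref{eq:free} means that $p(t)+t\lambda_M>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $p(t)$ is finite and that
$$\eps:=p(t)-\sup_{\mu\in\M_f}\big(-t\lambda(\mu)\big)>0.$$
For $t<0$ this is Proposition~\ref{prop:negative}. For $0\le t<t^+$, choose $t'>t$ with $p(t')>-\lambda_mt'$. This forces $\lambda_m>-\infty$, so $p$ is finite everywhere. The function
$$s\mapsto p(s)+s\lambda_m=\sup_{\mu\in\M_f}\big\{h(\mu)-s(\lambda(\mu)-\lambda_m)\big\}$$
is non-increasing and is positive at $t'$. So its value $\eps$ at $t$ is positive.

Consequently $h(\mu)\ge\eps-\Delta(\mu)$ for all $\mu\in\M_f$. In particular, every equilibrium state has entropy at least $\eps$. By the ergodic decomposition there are ergodic measures $\mu_n$ with $\Delta(\mu_n)\to0$. Their entropies eventually exceed $\eps/2$, so Proposition~\ref{prop:exist} gives an equilibrium state. Almost every ergodic component of an equilibrium state is again an equilibrium state, and by Proposition~\ref{prop:unique} there is only one ergodic equilibrium state. The equilibrium state is therefore unique.
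\end{proof}

\section{Remarks on the hypotheses and the scope of the method}\label{sec:remarks}

Condition b) is used only in Lemma~\ref{lem:koebe}, and condition d) only through Lemma~\ref{lem:top}. The H\"older continuity of $Df$ and Ruelle's inequality are needed only for $t<0$. The order of the critical points plays no role.

The proof gives no exponential bound on the tail of the inducing time. It therefore does not yield decay of correlations or analyticity of the pressure, for which we refer to \cite{PRL,DT}.

\end{document}
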